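\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\1}{\mathbf 1}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Av}{\operatorname{Av}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal multilevel stochastic approximation]{Asymptotically optimal multilevel stochastic approximation for nested quantiles}
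\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact asymptotic cost of computing a quantile of a conditional expectation by nested simulation. Suppose that the conditional expectation has a density of H\"older smoothness $s>0$ and that the inner samples have variance $\sigma^2$ and a bounded moment of order greater than two. Then the minimax root mean square error with $N$ samples is asymptotically equivalent to $\frac{b\sigma}{2(1+s)}\frac{\log N}{\sqrt N}$, where $b=1.3069\ldots$ is Davis' constant. The lower bound holds for all adaptive randomised algorithms and rules out the Monte Carlo rate $N^{-1/2}$. It is attained, together with a central limit theorem, by a multilevel stochastic approximation scheme whose inner sample sizes are stopping times. Schemes that fix these sizes in advance lose a power of $N$.
\end{abstract}

\maketitle

\section{Introduction}

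Let $Y$ be a random variable with values in an arbitrary measurable space, the \emph{scenario}, and let $X_1,X_2,\dots$ be real random variables, the \emph{inner samples}, that are independent and identically distributed given $Y$. Put $m=\E[X_1|Y]$ and $G(\theta)=\P(m\le\theta)$. For a level $\alpha\in(0,1)$ we want to compute the zero $\theta^*$ of
\[
f(\theta)=\E\bigl[\alpha-\1_{\{m\le\theta\}}\bigr]=\alpha-G(\theta).
\]
In risk management, $m$ is the future loss of a portfolio and $\theta^*$ is its value-at-risk. The random variable under the expectation cannot be simulated exactly, and it is a discontinuous function of the quantity that has to be approximated.

The classical tool for finding zeroes of expectations is the Robbins--Monro scheme \cite{RM51}. With exact samples, the variance in the central limit theorem for its averaged version \cite{PJ92} is matched by a lower bound for all algorithms; see for instance \cite{DR21}. For inexact samples, the multilevel method \cite{Gil08} was combined with stochastic approximation in \cite{Fri16,DM19}. Dereich \cite{Der21} proved central limit theorems with explicit constants for averaged multilevel schemes. He treats a slow regime, in which a power of the cost $N$ is lost, and a critical regime, in which the error has order $\log N/\sqrt N$. These theorems allow one to optimise the parameters within a family of schemes. They do not say what the best algorithm can achieve. We answer this question for the nested quantile problem.

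To reach accuracy $\eps$ in this problem, plain nested sampling needs order $\eps^{-3}$ samples \cite{GJ10}. Standard multilevel stochastic approximation is in the slow regime and needs order $\eps^{-5/2}$ \cite{CFL24}. Broadie, Du and Moallemi \cite{BDM11} proposed spending more samples on scenarios close to the threshold. Combining this idea with the multilevel method, Giles and Haji-Ali \cite{GH19} computed $G(\theta)$ at cost $\cO(\eps^{-2}|\log\eps|^2)$, and they obtain quantiles with an additional root finder. The adaptive multilevel stochastic approximation scheme of \cite{CFLS24} has cost $\cO(\eps^{-2}|\log\eps|^{5/2})$. Other methods exploit smoothness of $m$ as a function of $Y$ \cite{WWZ24}, which we do not assume. To our knowledge, it was not known whether the logarithms can be removed.

We prove three theorems. The first is a central limit theorem for a new scheme; see Section~\ref{sec:upper}. The second shows that no algorithm has a smaller asymptotic error in the local minimax sense. Together they determine the complexity of the problem, including the leading constant. The third shows that a slow regime is unavoidable if inner sample sizes are fixed in advance, as they are in the schemes of \cite{Fri16,DM19,Der21}. Both lower bounds are stated in Section~\ref{sec:lower}.

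Throughout, $\log$ is the natural logarithm, $\varphi_v$ is the density of $\cN(0,v)$, $\varphi=\varphi_1$, and $\cW_p$ is the Wasserstein distance of order $p$. We write $a_N\sim a_N'$ if $a_N/a_N'\to1$.

\subsection{Models and algorithms}

Fix $s>0$, $q\in(2,4]$, $\Lambda>1$, a bounded open interval $U$ and a compact interval $D\subset U$, and put $\lambda=\min\{s,1\}$. The norm of $C^s(U)$ is the sum of the supremum norms of the derivatives of order less than $s$ and the H\"older constant, with exponent $s+1-\lceil s\rceil$, of the last of them.

\begin{defi}\label{def:class}
A \emph{model} is a joint law of $(Y,X_1,X_2,\dots)$ as above. With $\sigma(Y)^2=\var(X_1|Y)$, the class $\cP$ consists of the models with the following properties.
\begin{enumerate}
\item[(A)] \emph{Law of $m$.} On $U$ it has a density $\rho\ge1/\Lambda$ with $\|\rho\|_{C^s(U)}\le\Lambda$, and $\theta^*\in D$.
\item[(B)] \emph{Inner noise.} Almost surely, $\sigma(Y)\ge1/\Lambda$ and $\E[|X_1-m|^q|Y]\le\Lambda^q$.
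\item[(C)] \emph{Noise level.} The conditional laws $\nu_\theta$ of $\sigma(Y)$ given $m=\theta$ can be chosen such that $\cW_1(\nu_\theta,\nu_{\theta'})\le\Lambda|\theta-\theta'|^\lambda$ for $\theta,\theta'\in U$.
\end{enumerate}
We write $\varsigma(\theta)=\int x\,\nu_\theta(dx)=\E[\sigma(Y)|m=\theta]$ and $\kappa(\theta)=\rho(\theta)\varsigma(\theta)$.
\end{defi}

Condition (C) is automatic if $\sigma(Y)$ is constant. Nothing is lost by taking $q\le4$, since (B) becomes weaker when $q$ decreases.

\begin{defi}
An \emph{algorithm with budget $N$} makes at most $N$ steps and then returns a real number. In each step it observes one new inner sample, either of a new independent scenario or of any scenario used before. All its choices are measurable functions of the previous observations and of an independent random seed. It is \emph{non-sequential} if it treats the scenarios one after the other and fixes the number of inner samples of each before drawing the first of them.
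\end{defi}

\subsection{CLT for sequential multilevel stochastic approximation}\label{sec:upper}

Let
\[
I(z)=\int_0^z e^{y^2/2}\,dy\qquad\text{and}\qquad M(z)=e^{z^2/2}-zI(z).
\]
Since $M'=-I$, the function $M$ is even and strictly concave, with $M(0)=1$. Its positive zero is denoted by
\[
b=1.3069\ldots.
\]
This number is known from the study of Brownian exit times from square root boundaries \cite{She67}. It is the best constant in Davis' inequality $\E|W_\tau|\le b\,\E\sqrt\tau$ for bounded stopping times of a Brownian motion \cite{Dav76}.

Put $g(z)=I(z)/I(b)$ for $|z|\le b$ and $g(z)=\sgn z$ otherwise. Fix a smooth function $\chi$ that equals $\sgn$ outside $[-1,1]$ and satisfies $\int(\chi(y)-\sgn y)y^k\,dy=0$ for all integers $0\le k<s$. Fix also $\gamma\in(\frac12,1)$ with $q(\gamma-\frac12)>1$, and a compact interval $D'\subset U$ containing $D$ in its interior.

For a threshold $\theta$, let $S_n=\sum_{i\le n}(X_i-\theta)$. Let $\hat\sigma_n$ be the empirical standard deviation of $X_1,\dots,X_n$, projected onto $[1/\Lambda,\Lambda]$, and let $z_n=S_n/(\hat\sigma_n\sqrt n)$.

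\begin{algo}[Estimator of $G(\theta)$]\label{alg:G}
The parameters are the budget $N$, a batch size $B\ge1$ and integers $R\ge3$, $K\ge1$. Put
\[
A=\sqrt{\log R},\qquad n_j=R^j,\qquad J=\Bigl\lceil\frac{\log N}{(1+s)\log R}\Bigr\rceil,\qquad i_*=\min\{i\ge0:4^in_J\ge N\}.
\]
For a given scenario and $n\in\N$ we use four random variables.
\begin{enumerate}
\item[(I)] \emph{Weight.} For $k=\lceil\log_2n\rceil,\dots,2,1$, in this order, draw $\lceil n2^{-k}\rceil$ new inner samples and let $y_k=\sqrt n\,(\text{their mean}-\theta)$. Stop at the first $k$ with $|y_k|>A2^{\gamma k}$ and call it $k^*$. If there is none, put $k^*=0$. Set $w_n=2^{k^*}$ with probability $2^{-k^*}$, and $w_n=0$ otherwise.
\item[(II)] \emph{Sequential statistic.} Draw $n$ inner samples and accept the scenario with probability $\max\{M(z_n),0\}$. If it is accepted, continue sampling until the time
\[
\tau_n=\min\{k\ge n:|S_k|\ge b\hat\sigma_n\sqrt k\},
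\]
but not beyond $Rn$. Put $Z_n=\frac b{I(b)}\sqrt{\tau_n/n}\,\sgn S_{\tau_n}$ if the scenario is accepted and $\tau_n\le Rn$. Otherwise put $Z_n=0$.
\item[(III)] \emph{Correction.} Draw $Rn$ inner samples and let $\Delta_n=g(z_{Rn})-g(z_n)$. Evaluate $\Delta_n-Z_n$ on $K$ independent uniform random permutations of these samples, with independent acceptance decisions. Let $\Xi_n$ be the average of the $K$ values.
\item[(IV)] \emph{Smoothing.} Here $n=n_J$. Let $\chi_i=\chi(S_{2^in}/(2^i\sqrt n))$ and $\Theta_0=\chi_0-g(z_n)$. For $i\ge1$ let $\Theta_i=\chi_i-\frac12(\chi_{i-1}+\chi_{i-1}')$, where $\chi_{i-1}'$ is computed like $\chi_{i-1}$, but from the second half of the $2^in$ samples.
\end{enumerate}
Let $F$ be one of these statistics, with its value of $n$. A \emph{screened copy} of $F$ is the product $w_nF$ for a new scenario, where $F$ is computed from new inner samples, and only if $w_n>0$. For $F=g(z_1)$ we take $n=1$, so that $w_1=1$. Write $\Av(F,x)$ for the average of $\lceil x\rceil$ independent screened copies. The estimator $\hat G_B(\theta)$ is defined, with independent terms, by
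\begin{equation}\label{eq:est}
\begin{split}
1-2\hat G_B(\theta)={}&\sum_{j=0}^{J-1}\Av\Bigl(Z_{n_j},\frac B{\sqrt{n_j}}\Bigr)+\sum_{j=0}^{J-1}\Av\Bigl(\Xi_{n_j},\frac B{\sqrt{Kn_j}}\Bigr)\\
&+\Av(g(z_1),B)+\sum_{i=0}^{i_*}\Av\Bigl(\Theta_i,\frac{B\,2^{-i(q+2)/4}}{\sqrt{n_J}}\Bigr).
\end{split}
\end{equation}
Its \emph{cost} is the number of inner samples drawn.
\end{algo}

\begin{algo}[Sequential multilevel stochastic approximation]\label{alg:SA}
The parameters are $N,R,K$ and $\eta\in(0,\frac1{10})$. Put $B_0=N/\log^6N$ and let $\tilde G(\theta)$ be a median of $\lceil\log^2N\rceil$ independent copies of $\hat G_{B_0}(\theta)$. Every evaluation uses new samples, and $\Pi_E$ denotes the projection onto an interval $E$.
\begin{enumerate}
\item Starting from any $\theta_0\in D$, make $\lceil\log^2N\rceil$ Robbins--Monro steps
\[
\theta_k=\Pi_D\bigl(\theta_{k-1}+\Lambda^{-1}(\alpha-\tilde G(\theta_{k-1}))\bigr)
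\]
and call the last iterate $\tilde\theta$.
\item Let $\hat\rho$ be the projection of $\frac12N^{1/4}\bigl(\tilde G(\tilde\theta+N^{-1/4})-\tilde G(\tilde\theta-N^{-1/4})\bigr)$ onto $[1/\Lambda,\Lambda]$. Record the cost $\cost_0$ of one further copy of $\hat G_{B_0}(\tilde\theta)$ and let $B=\Pi_{[B_0,N]}((1-5\eta)B_0N/\cost_0)$.
\item Return $\hat\theta_N=\Pi_{D'}\bigl(\tilde\theta+(\alpha-\hat G_B(\tilde\theta))/\hat\rho\bigr)$.
\end{enumerate}
If more than $N$ inner samples would be needed, stop and return $\theta_0$.
\end{algo}

\begin{theorem}\label{thm:upper}
For $P\in\cP$ let
\[
v_P=\frac b{2(1+s)}\,\E[\sigma(Y)\,|\,m=\theta^*].
\]
The parameters $R,K,\eta$ of Algorithm~\ref{alg:SA} can be chosen as functions of $N$, independently of $P\in\cP$, such that
\[
\lim_{N\to\infty}\ \sup_{P\in\cP}\ \cW_2\Bigl(\operatorname{Law}_P\Bigl(\frac{\sqrt N}{\log N}(\hat\theta_N-\theta^*)\Bigr),\ \cN(0,v_P^2)\Bigr)=0.
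\]
In particular, the rescaled error converges to $\cN(0,v_P^2)$ in distribution, and its second moment converges to $v_P^2$.
\end{theorem}

We prove this in Section~\ref{sec:proofupper}, after solving a Gaussian version of the problem in Section~\ref{sec:gauss}.

\begin{rem}[The parts of the estimator]
The first sum in \eqref{eq:est} accounts for almost all of the cost and the variance. The second removes the bias caused by non-Gaussian inner samples. The weights combine the adaptive refinement of \cite{BDM11,GH19} with randomised debiasing as in \cite{McL11,RG15}. Part (IV) uses the smoothing of \cite{GNR15} and the antithetic differences of \cite{BHR15}. The new ingredients are the statistic $Z_n$ and its correction $\Xi_n$. The algorithm needs to know $s$, but not the density, the variances or the shape of the noise. It uses $\cO(K)$ arithmetic operations per sample.
\end{rem}

\subsection{Lower bounds}\label{sec:lower}

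Call a model $P_0$ a \emph{regular Gaussian model} if the following hold. The scenario is the pair $Y=(m,\sigma)$, and the inner samples are $\cN(m,\sigma^2)$-distributed given $Y$. The variable $\sigma$ takes finitely many values $\sigma_1,\dots,\sigma_d$. The measures $P_0(m\in\cdot\,,\sigma=\sigma_i)$ have positive densities $\rho_i\in C^s(U)$ on $U$. Finally, $\theta^*$ is an interior point of $D$, and (A)--(C) hold with a constant smaller than $\Lambda$.

For $\epsilon\in(0,1)$, let $\cP(P_0,\epsilon)$ be the set of models in $\cP$ that differ from $P_0$ only in the law of $(m,\sigma)$, and there by a density with values in $[1-\epsilon,1+\epsilon]$.

\begin{theorem}\label{thm:lower}
Let $P_0$ be a regular Gaussian model and $\epsilon\in(0,1)$. For every sequence of algorithms with budget $N$ and output $\hat\theta_N$,
\[
\liminf_{N\to\infty}\ \frac N{\log^2N}\sup_{P\in\cP(P_0,\epsilon)}\E_P[(\hat\theta_N-\theta^*)^2]\ge v_{P_0}^2 .
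\]
\end{theorem}

The two theorems have the following immediate consequence.

\begin{cor}\label{cor:main}
Suppose that there is a regular Gaussian model with constant conditional variance $\sigma^2$, as is the case for large $\Lambda$ if $D$ has interior points. Let $e_N$ be the smallest worst-case root mean square error of an algorithm with budget $N$ on the models in $\cP$ with $\sigma(Y)\equiv\sigma$. Then
\[
e_N\sim\frac{b\,\sigma}{2(1+s)}\,\frac{\log N}{\sqrt N}.
\]
Equivalently, the number of samples needed for accuracy $\eps$ is asymptotically equivalent to $\bigl(\frac{b\sigma}{1+s}\bigr)^2\eps^{-2}\log^2(1/\eps)$.
\end{cor}

\begin{theorem}\label{thm:nonseq}
In the setting of Theorem~\ref{thm:lower} there is $c>0$ such that, for large $N$, every non-sequential algorithm with budget $N$ satisfies
\[
\sup_{P\in\cP(P_0,\epsilon)}\E_P[(\hat\theta_N-\theta^*)^2]^{1/2}\ge c\,N^{-\frac{1+s}{3+2s}} .
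\]
\end{theorem}

The proofs of both lower bounds are in Section~\ref{sec:prooflower}. For $s=1$ the last bound corresponds to cost $\eps^{-5/2}$. This order is reported as optimal in \cite{WBHJT22} for the median of an infinite-armed bandit. By Theorem~\ref{thm:upper}, and as \cite{GH19} already suggests, it is not a lower bound when the number of samples of a scenario may depend on those samples.

\begin{rem}[Loss probabilities]
For a given interior point $\theta$ of $D$, the same proofs show that the optimal error for estimating $G(\theta)$ is asymptotically $\frac{b\kappa(\theta)}{2(1+s)}\frac{\log N}{\sqrt N}$. For the upper bound one returns $\Pi_{[0,1]}(\hat G_B(\theta))$. For the lower bound one centres the perturbation of Section~\ref{sec:prooflower} at $\theta$ and takes $\psi(a)=G_a(\theta)$. In particular, the order of the cost bound in \cite{GH19} is optimal.
\end{rem}

\begin{rem}[Visible scenarios]
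Corollary~\ref{cor:main} remains true if the algorithm also sees the scenarios it draws. Indeed, let $Y$ be uniform on $[0,1)$, and let $\Gamma$ map the uniform law to a given law of $(m,\sigma)$. Put $(m,\sigma)=\Gamma(Y')$ with $Y'=lY+V_{\lfloor lY\rfloor}\bmod1$. For all $V_0,\dots,V_{l-1}$ the law of $(m,\sigma)$ is the given one. Now take the $V_i$ independent and uniform. Outside an event of probability at most $N^2/l$, the scenarios fall into distinct cells $\{\lfloor lY\rfloor=i\}$. Their values $Y'$ are then independent, uniform and independent of the scenarios. Since outputs may be projected onto $D$, it remains to let $l\to\infty$.
\end{rem}

\section{The sequential statistic for Gaussian systems}\label{sec:gauss}

We begin with the identities that link the upper and the lower bound.

\begin{lemma}\label{le:M}
One has $M''-zM'+M=0$ and
\[
e^{b^2/2}=bI(b),\qquad\int_{-b}^bM(z)\,dz=I(b),\qquad\int_{-b}^bM(z)\varphi(z)\,dz=\frac2{b\sqrt{2\pi}} .
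\]
Moreover, for $z\ge0$,
\begin{equation}\label{eq:hilbert}
\int_0^\infty\frac{\varphi(z-y)-\varphi(z+y)}y\,dy=e^{-z^2/2}I(z)\le\frac1b .
\end{equation}
\end{lemma}

\begin{proof}
The differential equation follows from $M'=-I$, and the first identity is $M(b)=0$. Integrating the equation over $[0,b]$, with one integration by parts, gives $2\int_0^bM=I(b)$. The function $e^{-z^2/2}I(z)$ has derivative $e^{-z^2/2}M(z)$. So it is maximal at $b$, with value $1/b$. This gives the third identity and the inequality in \eqref{eq:hilbert}.

The integral in \eqref{eq:hilbert} equals $2\varphi(z)\int_0^\infty y^{-1}\sinh(zy)e^{-y^2/2}\,dy$. The last integral vanishes at $z=0$ and has derivative $\sqrt{\pi/2}\,e^{z^2/2}$ in $z$. This proves the equality.
\end{proof}

Under $\P_\mu$, let $\omega_t=W_t+\mu t$ be a Brownian motion with drift $\mu\in\R$. Accept the path with probability $\max\{M(\omega_1),0\}$, using an independent uniform random variable, and denote the event of acceptance by $\mathcal A$. Put $\tau=\inf\{t\ge1:|\omega_t|\ge b\sqrt t\}$ and
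\[
Z=\frac{\omega_\tau}{I(b)}\1_{\mathcal A\cap\{\tau\le R\}},\qquad T=(\tau\wedge R-1)\1_{\mathcal A},\qquad\Delta=g(\omega_R/\sqrt R)-g(\omega_1).
\]

\begin{prop}\label{prop:gauss}
One has $\E_\mu[\Delta-Z\,|\,\omega_R]=0$ for every $\mu$, and
\begin{equation}\label{eq:VC}
\int_\R\E_\mu[Z^2]\,d\mu=\frac{b^2}{I(b)}\log R,\qquad\int_\R\E_\mu[T]\,d\mu=I(b)\log R.
\end{equation}
Furthermore, $\int_\R|\mu|^{1/\gamma}\,\E_\mu[Z^2+T]\,d\mu$ is bounded uniformly in $R$.
\end{prop}

\begin{proof}
1) \emph{The exit law.} Under $\P_0$, the process $(e^{-u/2}\omega_{e^u})_{u\ge0}$ is a stationary Ornstein--Uhlenbeck process with generator $\frac12(\partial_z^2-z\partial_z)$. Let $(Q_u)$ be its semigroup with killing at $\pm b$. It is symmetric in $L^2((-b,b),\varphi\,dz)$. By Lemma~\ref{le:M} and It\^o's formula, $Q_uM=e^{-u/2}M$. Hence, for $t\ge1$ and $|z|<b$,
\begin{equation}\label{eq:qsd}
\P_0(\mathcal A,\ \tau>t,\ \omega_t/\sqrt t\in dz)=t^{-1/2}M(z)\varphi(z)\,dz.
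\end{equation}
Integrating in $z$ gives $\P_0(\mathcal A,\tau>t)=2/(b\sqrt{2\pi t})$. By symmetry and the Cameron--Martin formula,
\begin{equation}\label{eq:exit}
\P_\mu(\mathcal A,\ \tau\in dt,\ \omega_\tau=\pm b\sqrt\tau)=\frac{e^{\pm\mu b\sqrt t-\mu^2t/2}}{2b\sqrt{2\pi}\,t^{3/2}}\,dt .
\end{equation}

2) \emph{The mean.} By \eqref{eq:exit},
\[
\E_\mu[Z]=\frac1{I(b)\sqrt{2\pi}}\int_1^R\sinh(\mu b\sqrt t)\,e^{-\mu^2t/2}\,\frac{dt}t .
\]
The function $\Psi=g*\varphi$ satisfies
\[
\Psi'(y)=\frac1{I(b)}\int_{-b}^be^{z^2/2}\varphi(z-y)\,dz=\frac{2\sinh(by)\,e^{-y^2/2}}{I(b)\sqrt{2\pi}\,y}.
\]
The substitution $y=\mu\sqrt t$ therefore shows that $\E_\mu[Z]=\Psi(\mu\sqrt R)-\Psi(\mu)=\E_\mu[\Delta]$.

Given $\omega_R$, the path on $[0,R]$ is a Brownian bridge whose law does not depend on $\mu$. So $\E_\mu[\Delta-Z|\omega_R]$ is a bounded function of $\omega_R$ that does not depend on $\mu$ and has mean zero for every $\mu$. It vanishes by completeness of the Gaussian location family.

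3) \emph{Second moment and duration.} For $\beta\ge0$,
\[
\int_\R|\mu|^\beta e^{\mu z\sqrt t-\mu^2t/2}\,d\mu=\sqrt{2\pi}\,t^{-(1+\beta)/2}e^{z^2/2}\,\E|z+W_1|^\beta .
\]
Together with \eqref{eq:exit} and \eqref{eq:qsd} this gives
\begin{align*}
\int_\R|\mu|^\beta\E_\mu[Z^2]\,d\mu&=\frac{b\,e^{b^2/2}}{I(b)^2}\,\E|b+W_1|^\beta\int_1^Rt^{-1-\beta/2}\,dt,\\
\int_\R|\mu|^\beta\E_\mu[T]\,d\mu&=\int_{-b}^bM(z)\,\E|z+W_1|^\beta\,dz\int_1^Rt^{-1-\beta/2}\,dt .
\end{align*}
Take $\beta=0$ and use Lemma~\ref{le:M} to obtain \eqref{eq:VC}. The last assertion is the case $\beta=1/\gamma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:proofupper}

All estimates in this section are uniform in $P\in\cP$ and $\theta\in D'$. Constants $C$ depend only on the data of the class and on $\gamma,\chi,D'$. Constants $C_R$ may also depend on $R$, but not on $K$. Limits are taken with $R$ and $K$ fixed. Given $n$, we write
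\[
y=\sqrt n\,(m-\theta)\qquad\text{and}\qquad\mu=y/\sigma(Y).
\]
By (B), $\sigma(Y)\in[1/\Lambda,\Lambda]$, so $|y|$ and $|\mu|$ are comparable. The Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{eq:MZ}
\E\bigl[|S_k/k-(m-\theta)|^q\,\big|\,Y\bigr]\le Ck^{-q/2}.
\end{equation}
Since $\rho$ is bounded on a fixed neighbourhood of $D'$, we have $\P(|\mu|\le x)\le Cx/\sqrt n$ for all $x>0$. Summing over dyadic ranges of $|\mu|$ yields, for every fixed $\beta>1$ and with $C$ depending on $\beta$,
\begin{equation}\label{eq:mass}
\E\bigl[\min\{1,(x/|\mu|)^\beta\}\bigr]\le Cx/\sqrt n .
\end{equation}
Fix $p>2$ with $p-1<q(\gamma-\frac12)$. Then $(p-1)/\gamma<q/2<q-1$.

\subsection{Estimates for a single scenario}

\begin{lemma}\label{le:weight}
One has $\E[w_n|Y]=1$, $\P(w_n>0)\le CA/\sqrt n$ and
\[
\E[w_n^r|Y]\le1+CA^{-q}+C|\mu|^{(r-1)/\gamma}\qquad(r\in\{2,p\}).
\]
Generating $w_n$ takes at most $2n$ inner samples, and at most $CA\sqrt n$ on average.
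\end{lemma}

\begin{proof}
The first assertion holds by construction. We may regard all $y_k$ as defined, whether or not they are generated. By \eqref{eq:MZ}, $\E[|y_k-y|^q|Y]\le C2^{kq/2}$. Let $k_0=\lceil\log_2n\rceil$. For $0\le k<k_0$, the event $\{k^*\le k\}$ implies $|y_{k+1}|\le x:=A2^{\gamma(k+1)}$. Since $x\ge2^{(k+1)/2}$, Markov's inequality bounds the conditional probability of this event by $C\min\{1,(x/|\mu|)^q\}$. So \eqref{eq:mass} gives
\[
\P(k^*\le k)\le CA2^{\gamma k}/\sqrt n .
\]
This also holds for $k=k_0$, because $\gamma>\frac12$. Stage $k\ge1$ is executed exactly if $k^*\le k$, and it takes at most $2n2^{-k}$ samples. Also $\P(w_n>0)\le\sum_k2^{-k}\P(k^*\le k)$. As $\gamma<1$, summation proves the assertions on the cost and on $\P(w_n>0)$.

Finally, $\E[w_n^r|Y]=\E[2^{(r-1)k^*}|Y]$. The value $k^*=0$ contributes at most one. The values $k\ge1$ with $A2^{\gamma k}<2|y|$ together contribute at most $(2|y|)^{(r-1)/\gamma}$. For the other $k\ge1$, the event $\{k^*=k\}$ implies $|y_k-y|>A2^{\gamma k}/2$. They contribute at most
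\[
CA^{-q}\sum_{k\ge1}2^{(r-1)k}\,2^{-q(\gamma-1/2)k}\le CA^{-q}.\qedhere
\]
\end{proof}

Let $nT_n$ be the number of samples that part (II) of Algorithm~\ref{alg:G} draws after the first $n$. The variables $Z_n,T_n,\Delta_n,\Xi_n$ are bounded by $C_R$. If $S_n/\sqrt n$ and $S_{Rn}/\sqrt{Rn}$ both have the sign of $\mu$ and modulus at least $b\Lambda$, then $Z_n=T_n=\Delta_n=0$. Hence \eqref{eq:MZ} implies
\begin{equation}\label{eq:tail}
\P\bigl((Z_n,T_n,\Delta_n)\ne(0,0,0)\,\big|\,Y\bigr)\le C(1+|\mu|)^{-q}.
\end{equation}

\begin{lemma}\label{le:limit}
Let $(\psi_n,\psi(x))$ be one of the pairs
\[
\bigl(\E[Z_n^2|Y],\,\E_x[Z^2]\bigr),\qquad\bigl(\E[T_n|Y],\,\E_x[T]\bigr),\qquad\bigl(\E[\Xi_n^2|Y],\,K^{-1}\E_x[(\Delta-Z)^2]\bigr).
\]
Then $\psi_n\le C_R(1+|\mu|)^{-q}$, and for $\beta\in\{0,1/\gamma\}$, as $n\to\infty$,
\[
\sqrt n\,\E[|\mu|^\beta\psi_n]=\kappa(\theta)\int_\R|x|^\beta\psi(x)\,dx+o(1).
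\]
\end{lemma}

\begin{proof}
A permuted sample has the same conditional law as the original one. So the bound on $\psi_n$ follows from \eqref{eq:tail} and, for $\Xi_n$, from Jensen's inequality.

1) \emph{Convergence for bounded $\mu$.} We claim that $\psi_n-\psi(\mu)\to0$, uniformly over all conditional laws satisfying (B) for which $\mu$ lies in a given bounded set. The functions $\psi$ are continuous by the Cameron--Martin formula. It thus suffices to consider a sequence of such laws, with standard deviations $\sigma_{(n)}$, along which $\mu$ converges to some $x$.

Because $q>2$, the ratios $\hat\sigma_n/\sigma_{(n)}$ and $\hat\sigma_{Rn}/\sigma_{(n)}$ tend to one in probability, and Lyapunov's condition holds. By the invariance principle for triangular arrays, $(S_{\lfloor nt\rfloor}/(\sigma_{(n)}\sqrt n))_{t\le R}$ converges in law to $\omega$ under $\P_x$. Almost surely, an accepted path $\omega$ starts strictly inside the boundary at time one, does not reach it first at time $R$, and crosses it immediately after reaching it. Also, the uniform variable almost surely differs from the acceptance probability. The continuous mapping theorem gives $(Z_n,T_n,\Delta_n)\Rightarrow(Z,T,\Delta)$. By boundedness, the claim follows for the first two pairs.

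For the third pair we use \cite[Theorem~24.1]{Bil68}. It states that for arrays of real numbers with $\sum_ia_i=0$, $\sum_ia_i^2=1$ and $\max_i|a_i|\to0$, the partial sum process of a uniform random permutation converges in law to a Brownian bridge. We apply it conditionally to the centred and normalised samples, whose maximum tends to zero in probability. It follows that the partial sum processes of two independent permutations converge jointly to two copies of $\omega$ that have the same endpoint $\omega_R$ and are conditionally independent given it. Expanding the square yields
\[
\E[\Xi_n^2|Y]\to\frac1K\,\E_x[(\Delta-Z)^2]+\Bigl(1-\frac1K\Bigr)\E_x\bigl[\E_x[\Delta-Z|\omega_R]^2\bigr].
\]
The last term vanishes by Proposition~\ref{prop:gauss}.

2) \emph{Integration.} Let $\zeta$ be continuous with compact support. For large $n$,
\[
\sqrt n\,\E[\zeta(\mu)]=\int_\R\rho(\theta+u/\sqrt n)\int\zeta(u/\sigma)\,\nu_{\theta+u/\sqrt n}(d\sigma)\,du.
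\]
By (A) and (C) this converges uniformly to $\rho(\theta)\iint\zeta(u/\sigma)\,du\,\nu_\theta(d\sigma)=\kappa(\theta)\int\zeta$. By \eqref{eq:mass}, the range $|\mu|>L$ contributes at most $C_RL^{1+\beta-q}$ to $\sqrt n\,\E[|\mu|^\beta\psi_n]$, and $1+\beta-q<0$. The same bound holds for the limiting integral. Use step 1 with a continuous cutoff at $L$, and let $L\to\infty$.
\end{proof}

\subsection{The multilevel estimator}

Put $\ell=J\log R$. Then $\ell\sim\log N/(1+s)$ and $N^{1/(1+s)}\le n_J\le RN^{1/(1+s)}$.

\begin{prop}\label{prop:est}
For each $\eta\in(0,\frac1{10})$ there are $R$ and $K$ such that the following hold for large $N$, uniformly in $P\in\cP$, $\theta\in D'$ and $B\in[B_0,N]$.
\begin{enumerate}
\item[(i)] $|\E\hat G_B(\theta)-G(\theta)|\le CN^{-1/2}$.
\item[(ii)] The expected cost is $\kappa(\theta)I(b)\ell B$ up to a factor in $[1-\eta,1+\eta]$. With probability at least $1-N^{-3}$, the cost equals its expectation up to a factor in $[1-1/\log N,1+1/\log N]$.
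\item[(iii)] With $V=\kappa(\theta)b^2\ell/(4I(b)B)$,
\[
\cW_2\bigl(\operatorname{Law}\bigl(V^{-1/2}(\hat G_B(\theta)-\E\hat G_B(\theta))\bigr),\ \cN(0,1)\bigr)\le\eta .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Note that $\Lambda^{-2}\le\kappa(\theta)\le\Lambda^2$. In a screened copy, the weight and the statistic are conditionally independent given $Y$. In particular, screening does not change expectations. Since $B/\sqrt{n_J}\to\infty$, rounding up changes the numbers of copies in the first two sums of \eqref{eq:est} only by factors $1+o(1)$.

1) \emph{Analysis of the sequential levels.} By Lemma~\ref{le:weight}, Jensen's inequality and $A^{-q}\le1/\log R$,
\[
1\le\E[w_n^2|Y]\le1+C/\log R+C|\mu|^{1/\gamma}.
\]
By the Cauchy--Schwarz inequality, $\P(w_n>0|Y)\ge1/\E[w_n^2|Y]$, and hence
\[
1\ge\P(w_n>0|Y)\ge1-C/\log R-C|\mu|^{1/\gamma}.
\]
Moreover, $|\E[w_nZ_n]|\le C_R/\sqrt n$ by \eqref{eq:tail} and \eqref{eq:mass}. Lemma~\ref{le:limit} and Proposition~\ref{prop:gauss} now give
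\[
\Bigl|\sqrt n\,\var(w_nZ_n)-\kappa(\theta)\frac{b^2}{I(b)}\log R\Bigr|\le C+o(1).
\]
A screened copy of $Z_n$ costs the samples for the weight and, if $w_n>0$, a further $n+nT_n$. By the same results and Lemma~\ref{le:weight}, its expected cost $c_n$ satisfies
\[
\bigl|c_n/\sqrt n-\kappa(\theta)I(b)\log R\bigr|\le CA+o(1).
\]
The error terms are bounded in $n$, and $J\to\infty$. Summing over the levels, we find that the first sum in \eqref{eq:est} has variance $4V$ and expected cost $\kappa(\theta)I(b)\ell B$. Both hold up to a relative error of at most $C/A+o(1)$.

This sum consists of independent terms. By Lemma~\ref{le:weight}, \eqref{eq:tail} and \eqref{eq:mass}, $\E|w_nZ_n|^p\le C_R/\sqrt n$. The $p$th centred absolute moments of the terms thus add up to at most
\[
C_R\sum_{j<J}(B/\sqrt{n_j})^{1-p}n_j^{-1/2}\le C_RB^{-p/2}(n_J/B)^{(p-2)/2}=o(V^{p/2}).
\]
By Lyapunov's theorem, the standardised sum converges to $\cN(0,1)$ along every sequence of admissible $(P,\theta,B)$. Since its variance is one, it converges in $\cW_2$, uniformly.

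2) \emph{Analysis of the corrections.} By Lemmas~\ref{le:weight} and~\ref{le:limit}, $\sqrt n\,\E[(w_n\Xi_n)^2]\le C_R/K+o(1)$, and a screened copy of $\Xi_n$ has expected cost at most $C_R\sqrt n$. So the second sum in \eqref{eq:est} has variance at most $(C_RK^{-1/2}+o(1))J/B$ and expected cost at most $C_RK^{-1/2}JB$.

3) \emph{Analysis of the remaining terms.} The term $\Av(g(z_1),B)$ has variance at most $1/B$ and cost $\lceil B\rceil$. Now let $n=n_J$. We claim that
\begin{equation}\label{eq:smooth}
\E[\Theta_i^2|Y]\le\frac{C\,2^{-iq/2}}{(1+|\mu|)^q}\qquad\text{and}\qquad\bigl|\E[\chi_i|Y]-\chi(y)\bigr|\le\frac{C\,2^{-i}}{(1+|\mu|)^q}.
\end{equation}
The first bound for $i=0$ follows like \eqref{eq:tail}. For $i\ge1$, let $y',y''$ be the arguments of $\chi$ in $\chi_{i-1},\chi_{i-1}'$. The argument in $\chi_i$ is their mean. By \eqref{eq:MZ}, the $q$th conditional moments of $y'-y$ and $y''-y$ are at most $C2^{-iq/2}$. Taylor's formula and $q\le4$ give
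\[
\Theta_i^2\le C\min\{1,|y'-y''|^4\}\le C|y'-y''|^q,
\]
which settles the case $|y|\le2$. For $|y|>2$ we have $\Theta_i=0$ unless $y'$ or $y''$ differs from $y$ by more than $|y|/2$, and Markov's inequality applies. The second bound follows in the same way: use a second order Taylor expansion at $y$ if $|y|\le2$, and Markov's inequality otherwise.

By \eqref{eq:smooth}, Lemma~\ref{le:weight} and \eqref{eq:mass}, a screened copy of $\Theta_i$ has second moment at most $C2^{-iq/2}/\sqrt n$ and expected cost at most $CA2^i\sqrt n$. So the last sum in \eqref{eq:est} has variance at most $CB^{-1}\sum_i2^{-i(q-2)/4}\le C/B$. Its expected cost is at most
\[
CA\sum_{i\le i_*}\bigl(B2^{-i(q-2)/4}+2^i\sqrt n\bigr)\le CA(B+\sqrt N).
\]
Since $\ell\to\infty$, both terms of this step are negligible in variance and in cost compared with those of step 1.

4) \emph{Analysis of the bias.} We have $\E Z_n+\E\Xi_n=\E\Delta_n$. So the expectation of \eqref{eq:est} telescopes to $\E\chi_{i_*}$. By \eqref{eq:smooth} and \eqref{eq:mass}, this differs from $\E\chi(y)$ by at most $C2^{-i_*}/\sqrt{n_J}\le CN^{-1/2}$. With $\delta=n_J^{-1/2}$,
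\[
\E\chi(y)-(1-2G(\theta))=\delta\int_{-1}^1(\chi(u)-\sgn u)\,\rho(\theta+\delta u)\,du.
\]
The Taylor polynomial of $\rho$ at $\theta$ of degree $\lceil s\rceil-1$ does not contribute. So the right hand side has modulus at most $C\delta^{1+s}\le CN^{-1/2}$. This proves (i).

5) \emph{Choice of parameters.} Choose first $R$ and then $K$ sufficiently large. Steps 1 to 3 then give (iii) and the first part of (ii). The total cost is a sum of independent nonnegative variables, one for each screened copy. Each is at most $C\sqrt{Nn_J}\le C_RN^{1-s/(2+2s)}$, and the total mean is at least $B_0$. The multiplicative Chernoff bound gives the second part of (ii).
\end{proof}

\subsection{Synthesis}

Fix $\eta$, take $R,K$ from Proposition~\ref{prop:est}, and put $\epsilon_N=N^{-1/2}\log^4N$. We first disregard the rule that stops Algorithm~\ref{alg:SA} after $N$ samples.

1) \emph{The preliminary steps.} The mean square error of $\hat G_{B_0}(\theta)$ is $\cO(N^{-1}\log^7N)$. By the inequalities of Chebyshev and Hoeffding, $\P(|\tilde G(\theta)-G(\theta)|>\epsilon_N)\le N^{-3}$ for large $N$. Steps (1) and (2) of the algorithm use $\cO(\log^4N)$ copies of $\hat G_{B_0}$. Hence there is an event $\Omega_N$, determined by these steps and of probability at least $1-N^{-2}$, on which all medians are $\epsilon_N$-accurate and all costs are as in Proposition~\ref{prop:est}(ii). On $\Omega_N$ the two steps cost $\cO(N/\log N)$. Since $1/\Lambda\le\rho\le\Lambda$, we also have there
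\[
|\theta_k-\theta^*|\le(1-\Lambda^{-2})|\theta_{k-1}-\theta^*|+\epsilon_N/\Lambda .
\]
Consequently, on $\Omega_N$,
\begin{equation}\label{eq:pilot}
|\tilde\theta-\theta^*|\le C\epsilon_N\quad\text{and}\quad|\hat\rho-\rho(\theta^*)|\le C(N^{-\lambda/4}+N^{1/4}\epsilon_N)\le CN^{-\lambda/5}.
\end{equation}

2) \emph{The budget.} On $\Omega_N$, Proposition~\ref{prop:est}(ii) shows that the projection in the definition of $B$ has no effect and that
\begin{equation}\label{eq:B}
\bigl|B\,\kappa(\tilde\theta)I(b)\ell/N-1\bigr|\le C\eta .
\end{equation}
With conditional probability at least $1-N^{-3}$, the last step costs at most
\[
(1+o(1))\frac{(1-5\eta)(1+\eta)}{1-\eta}\,N\le(1-3\eta+o(1))N.
\]
So, for large $N$, the budget is exceeded with probability at most $2N^{-2}$.

3) \emph{The limit law.} Condition on an outcome of the first two steps that lies in $\Omega_N$. By \eqref{eq:pilot}, $\tilde\theta-\theta^*+(\alpha-G(\tilde\theta))/\hat\rho=\cO(\epsilon_NN^{-\lambda/5})$. By Proposition~\ref{prop:est}(i), the error before the final projection therefore equals
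\[
-\hat\rho^{-1}\bigl(\hat G_B(\tilde\theta)-\E\hat G_B(\tilde\theta)\bigr)+\cO(N^{-1/2}).
\]
By \eqref{eq:pilot}, \eqref{eq:B} and the equicontinuity of $\kappa$, we have, up to a relative error of at most $C\eta+o(1)$,
\[
\frac V{\hat\rho^2}\approx\frac{\kappa(\theta^*)^2b^2\ell^2}{4\rho(\theta^*)^2N}\sim v_P^2\,\frac{\log^2N}N .
\]
By Proposition~\ref{prop:est}(iii), the conditional law of the rescaled error is within $C\eta+o(1)$ of $\cN(0,v_P^2)$ in $\cW_2$. The projection onto $D'$ is $1$-Lipschitz and fixes a neighbourhood of $D$, so this remains true after projecting. The output is bounded. Hence the complement of $\Omega_N$ and the stopping rule, which have probability $\cO(N^{-2})$, contribute only $o(1)$.

Thus, for each fixed $\eta$, the limit superior of the supremum in Theorem~\ref{thm:upper} is at most $C\eta$. Letting $\eta$ tend to zero sufficiently slowly with $N$ proves the theorem.\qed

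\section{Proof of Theorems~\ref{thm:lower} and~\ref{thm:nonseq}}\label{sec:prooflower}

By translation we may assume that $\theta^*=0$ under $P_0$. The symbols $\rho,\varsigma,\kappa$ refer to $P_0$, so that $\kappa(0)=\sum_i\sigma_i\rho_i(0)$. Constants may now depend on $P_0$ and on a fixed $\eta>0$. We reveal the value of $\sigma$ together with the first inner sample of each scenario, which can only help the algorithm.

1) \emph{The perturbation.} Choose $r_1>0$ such that $[-4r_1,4r_1]\subset U$ and $\rho_i\ge\rho_i(0)/(1+\eta)$ on this interval for all $i$. For $0<\delta<r\le r_1$, let $h$ be a smooth odd function with
\begin{equation}\label{eq:h}
0\le h(y)\le1/y\quad(y>0),\qquad h(y)=0\quad\text{unless }\delta\le|y|\le r.
\end{equation}
Put $L=\int_0^\infty h$. For small $|a|$, define $P_a$ by replacing each $\rho_i$ with $\rho_i+a\sigma_i\rho_i(0)h$. As $h$ is odd, the law of $\sigma$ is unchanged. If $\|ah\|_{C^s(U)}$ and $|a|L$ are small enough, then $P_a\in\cP(P_0,\epsilon)$. Indeed, (A) and (C) hold for $P_0$ with a smaller constant, the conditional probabilities $\rho_i/\rho$ change little in $C^\lambda(U)$, and (B) is unaffected.

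On $[-\delta,\delta]$ the distribution function of $m$ under $P_a$ is $G_a=G_0-a\kappa(0)L$. So, if $aL=o(\delta)$ and $\delta\to0$, the quantile under $P_a$ is $\psi(a)=G_0^{-1}(\alpha+a\kappa(0)L)$, and
\begin{equation}\label{eq:slope}
\psi'(a)=(1+o(1))\,\varsigma(0)L .
\end{equation}

2) \emph{One scenario.} Suppose that $\sigma=\sigma_i$ and that $n\ge1$ inner samples with mean $x$ have been observed. Put $v=\sigma_i^2/n$. The likelihood ratio of these data under $P_a$ with respect to $P_0$ is $1+au$, where
\[
u=\frac{\sigma_i\rho_i(0)\,(h*\varphi_v)(x)}{p_i(x)},\qquad p_i(x)=\int\varphi_v(x-y)\,P_0(m\in dy,\sigma=\sigma_i).
\]
It is a conditional expectation of the likelihood ratio of $(m,\sigma)$, so $|u|\le C/\delta$. For $x\ge0$, oddness and \eqref{eq:h} give
\begin{equation}\label{eq:conv}
0\le(h*\varphi_v)(x)\le\int_0^r\frac{\varphi_v(x-y)-\varphi_v(x+y)}y\,dy\le\frac1{b\sqrt v},
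\end{equation}
where the last inequality is \eqref{eq:hilbert} after scaling. Also
\[
p_i(x)\ge\frac{\rho_i(0)}{1+\eta}\int_{-4r_1}^{4r_1}\varphi_v(x-y)\,dy .
\]
Choose $v_0>0$ such that the last integral is at least $1/(1+\eta)$ whenever $v\le v_0$ and $|x|\le3r_1$. For such $v$ and $x$,
\begin{equation}\label{eq:near}
p_i(x)\ge\rho_i(0)/(1+\eta)^2\qquad\text{and}\qquad|u|\le(1+\eta)^2\sqrt n/b .
\end{equation}

In all other cases we claim that
\begin{equation}\label{eq:far}
|u|\le Cr,
\end{equation}
with $C$ independent of $r,\delta,n$. By symmetry of the bounds, let $x\ge0$. Since $\sinh(t)/t$ increases, the integral in \eqref{eq:conv} is at most
\[
2\varphi_v(x)\sinh(xr/v)\le\frac r{r_1}\,\varphi_v(x)\,e^{xr_1/v}.
\]
For $y\in[2r_1,3r_1]$ we have
\[
\varphi_v(x-y)=\varphi_v(x)\,e^{xr_1/v}\,e^{(x(y-r_1)-y^2/2)/v}.
\]
The last factor is at least one if $x>3r_1$, and at least $e^{-9r_1^2/(2v_0)}$ if $v>v_0$. Integrating over these $y$ bounds $p_i(x)$ from below and proves \eqref{eq:far}.

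3) \emph{Adaptive algorithms.} Given the seed, the joint density of all observations is a product over the scenarios used, multiplied by an indicator that does not depend on $a$. The likelihood ratio is therefore $\mathcal L(a)=\prod_l(1+au_l)$. Here $u_l$ is the quantity of step 2 for the final number $n_l$ of samples of scenario $l$, and $\sum_ln_l\le N$.

The function $\mathcal L$ is a polynomial of degree at most $N$ with bounded coefficients and $P_0$-expectation one. Hence $\E_{P_0}\mathcal L''(a)=0$. Since
\[
\frac{\mathcal L''(a)}{\mathcal L(a)}=\Bigl(\sum_l\frac{u_l}{1+au_l}\Bigr)^2-\sum_l\frac{u_l^2}{(1+au_l)^2},
\]
the Fisher information satisfies, if $a=o(\delta)$,
\begin{equation}\label{eq:fisher}
\cI(a)=\E_{P_a}\Bigl[\sum_l\frac{u_l^2}{(1+au_l)^2}\Bigr]=(1+o(1))\,\E_{P_a}\Bigl[\sum_lu_l^2\Bigr].
\end{equation}
We use the van Trees inequality \cite{GL95} with the prior density $a_0^{-1}\cos^2(\pi a/(2a_0))$ on $[-a_0,a_0]$, whose Fisher information is $\pi^2/a_0^2$. As $\mathcal L$ is positive and smooth and $\psi'>0$ is continuous, it gives for every estimator
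\begin{equation}\label{eq:vT}
\sup_{|a|\le a_0}\E_{P_a}[(\hat\theta_N-\psi(a))^2]\ge\frac{\min_{|a|\le a_0}\psi'(a)^2}{\sup_{|a|\le a_0}\cI(a)+\pi^2/a_0^2}.
\end{equation}

4) \emph{Proof of Theorem~\ref{thm:lower}.} Fix $r$ so small that the bound in \eqref{eq:far} is at most $1/b$. Then $u_l^2\le(1+\eta)^4n_l/b^2$ in all cases. Put
\[
a_0=N^{-1/2}\log N,\qquad\delta=(N^{-1/2}\log^2N)^{1/(1+s)} .
\]
Let $h(y)=\zeta(|y|/\delta)(1-\zeta(2|y|/r))/y$, where $\zeta\colon\R\to[0,1]$ is smooth, vanishes on $(-\infty,1]$ and equals one on $[2,\infty)$. Then \eqref{eq:h} holds and $\|h\|_{C^s(U)}\le C\delta^{-1-s}$. Hence
\[
\|a_0h\|_{C^s(U)}\le\frac C{\log N},\qquad L=\log(1/\delta)+\cO(1)\sim\frac{\log N}{2(1+s)},\qquad a_0L=o(\delta).
\]
So $P_a\in\cP(P_0,\epsilon)$ for $|a|\le a_0$ and large $N$. By \eqref{eq:fisher}, $\cI(a)\le(1+o(1))(1+\eta)^4N/b^2$, while $a_0^{-2}=o(N)$. By \eqref{eq:slope}, the right hand side of \eqref{eq:vT} is at least
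\[
(1+o(1))\frac{\varsigma(0)^2L^2b^2}{(1+\eta)^4N}\sim\frac{v_{P_0}^2}{(1+\eta)^4}\,\frac{\log^2N}N .
\]
Since $\eta>0$ was arbitrary, Theorem~\ref{thm:lower} follows.

5) \emph{Proof of Theorem~\ref{thm:nonseq}.} Put $\delta=N^{-1/(3+2s)}$, $r=2\delta$ and $h(y)=\delta^{-1}h_0(y/\delta)$. Here $h_0\not\equiv0$ is a fixed smooth odd function that satisfies \eqref{eq:h} with $1,2$ in place of $\delta,r$. Then $L$ is a positive constant. For $a_0=c_0\delta^{1+s}$ with small $c_0>0$, all $P_a$ with $|a|\le a_0$ belong to $\cP(P_0,\epsilon)$, and $a_0L=o(\delta)$. Since $\int h=0$,
\[
\|h*\varphi_v\|_{L^2}\le\min\Bigl\{\|h\|_{L^2},\ \|\varphi_v'\|_{L^2}\int|yh(y)|\,dy\Bigr\}\le C\min\{\delta^{-1/2},\delta n^{3/4}\}.
\]
For a fixed number $n$ of inner samples, \eqref{eq:far} and the lower bound on $p_i$ in \eqref{eq:near} therefore give
\[
\E_{P_a}[u^2]\le2\,\E_{P_0}[u^2]\le C\delta^2+C\min\{\delta^{-1},\delta^2n^{3/2}\}\le C\delta n .
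\]
A non-sequential algorithm chooses $n_l$ before it sees scenario $l$. So this bound applies conditionally on the past, and \eqref{eq:fisher} yields $\cI(a)\le C\delta N$. Also $a_0^{-2}=c_0^{-2}\delta N$. By \eqref{eq:slope} and \eqref{eq:vT}, the maximal mean square error is at least a positive constant times $(\delta N)^{-1}=N^{-(2+2s)/(3+2s)}$.\qed

\begin{thebibliography}{99}

\bibitem{Bil68} P.~Billingsley, \emph{Convergence of Probability Measures}, first edition, Wiley, 1968.

\bibitem{BDM11} M.~Broadie, Y.~Du and C.~C.~Moallemi, Efficient risk estimation via nested sequential simulation, \emph{Management Sci.} 57 (2011).

\bibitem{BHR15} K.~Bujok, B.~M.~Hambly and C.~Reisinger, Multilevel simulation of functionals of Bernoulli random variables with application to basket credit derivatives, \emph{Methodol. Comput. Appl. Probab.} 17 (2015).

\bibitem{CFL24} S.~Cr\'epey, N.~Frikha and A.~Louzi, Asymptotic error analysis of multilevel stochastic approximations for the value-at-risk and expected shortfall, \emph{Electron. J. Probab.} 29 (2024).

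\bibitem{CFLS24} S.~Cr\'epey, N.~Frikha, A.~Louzi and J.~Spence, Adaptive multilevel stochastic approximation of the value-at-risk, arXiv:2408.06531.

\bibitem{Dav76} B.~Davis, On the $L^p$ norms of stochastic integrals and other martingales, \emph{Duke Math. J.} 43 (1976).

\bibitem{Der21} S.~Dereich, General multilevel adaptations for stochastic approximation algorithms II: CLTs, \emph{Stochastic Process. Appl.} 132 (2021); arXiv:1912.08130.

\bibitem{DM19} S.~Dereich and T.~M\"uller-Gronbach, General multilevel adaptations for stochastic approximation algorithms of Robbins--Monro and Polyak--Ruppert type, \emph{Numer. Math.} 142 (2019).

\bibitem{DR21} J.~C.~Duchi and F.~Ruan, Asymptotic optimality in stochastic optimization, \emph{Ann. Statist.} 49 (2021).

\bibitem{Fri16} N.~Frikha, Multi-level stochastic approximation algorithms, \emph{Ann. Appl. Probab.} 26 (2016).

\bibitem{Gil08} M.~B.~Giles, Multilevel Monte Carlo path simulation, \emph{Oper. Res.} 56 (2008).

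\bibitem{GH19} M.~B.~Giles and A.-L.~Haji-Ali, Multilevel nested simulation for efficient risk estimation, \emph{SIAM/ASA J. Uncertain. Quantif.} 7 (2019).

\bibitem{GNR15} M.~B.~Giles, T.~Nagapetyan and K.~Ritter, Multilevel Monte Carlo approximation of distribution functions and densities, \emph{SIAM/ASA J. Uncertain. Quantif.} 3 (2015).

\bibitem{GL95} R.~D.~Gill and B.~Y.~Levit, Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound, \emph{Bernoulli} 1 (1995).

\bibitem{GJ10} M.~B.~Gordy and S.~Juneja, Nested simulation in portfolio risk measurement, \emph{Management Sci.} 56 (2010).

\bibitem{McL11} D.~McLeish, A general method for debiasing a Monte Carlo estimator, \emph{Monte Carlo Methods Appl.} 17 (2011).

\bibitem{PJ92} B.~T.~Polyak and A.~B.~Juditsky, Acceleration of stochastic approximation by averaging, \emph{SIAM J. Control Optim.} 30 (1992).

\bibitem{RG15} C.-H.~Rhee and P.~W.~Glynn, Unbiased estimation with square root convergence for SDE models, \emph{Oper. Res.} 63 (2015).

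\bibitem{RM51} H.~Robbins and S.~Monro, A stochastic approximation method, \emph{Ann. Math. Statist.} 22 (1951).

\bibitem{She67} L.~A.~Shepp, A first passage problem for the Wiener process, \emph{Ann. Math. Statist.} 38 (1967).

\bibitem{WWZ24} W.~Wang, Y.~Wang and X.~Zhang, Smooth nested simulation: bridging cubic and square root convergence rates in high dimensions, \emph{Management Sci.} 70 (2024).

\bibitem{WBHJT22} Y.~Wang, T.~Baharav, Y.~Han, J.~Jiao and D.~Tse, Beyond the best: distribution functional estimation in infinite-armed bandits, \emph{Adv. Neural Inf. Process. Syst.} 35 (2022).

\end{thebibliography}

\end{document}
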